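\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bSi}{\mathbf{\Sigma}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\Perf}{\mathcal{P}\mathrm{erf}}

\begin{document}

\title[Strong exceptional collections on toric orbifolds]{Strong exceptional collections on blow-ups and toric orbifolds}
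\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every smooth projective toric DM stack is conjectured to have a full strong exceptional collection. As evidence, Scherotzke and Sibilla constructed tilting complexes on toric orbifolds with cragged fans. We prove the conjecture for these orbifolds, and for every toric orbifold whose coarse space is obtained from a cragged variety by smooth toric blow-ups and projective bundles. For an arbitrary complete toric orbifold we prove it after a root construction along the boundary. The main tool is a sequence of mutations that removes the $\Ext^1$ groups from an exceptional collection. It also applies to blow-ups of non-toric varieties.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

In \cite{SS} Scherotzke and Sibilla singled out a class of stacky fans, called \emph{cragged}. For these fans they proved that the nonequivariant coherent-constructible correspondence is an equivalence, and they deduced that the toric orbifold carries a tilting complex. The first result has since been extended to all toric stacks by Kuwagaki \cite{Ku}. This paper improves the second. We obtain full strong exceptional collections in place of tilting complexes, and we do so for a much larger class of orbifolds. The toric statements come first, followed by the general results on which they rest.

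\subsection{Strong exceptional collections on toric orbifolds}
Kawamata \cite{Ka1} showed that smooth projective toric DM stacks have full exceptional collections. King's conjecture, which asks for a full strong collection of line bundles, fails for surfaces \cite{HP1} and for Fano varieties \cite{Ef}. The following weaker statement is attributed to Orlov in \cite{Ef}. It motivates the tilting theorem of \cite{SS}, where it is stated for proper stacks.

\begin{conjecture}\label{conj}
Every smooth projective toric DM stack has a full strong exceptional collection.
\end{conjecture}

Known cases include Fano stacks of dimension or Picard number at most two \cite{BH}, iterated projective bundles \cite{CM}, and blow-ups of Picard number three whose centre has codimension at most three \cite{Ha}. The torus-equivariant analogue, with infinite collections, is proved in \cite{BO}. More is known about tilting bundles. Hille and Perling \cite{HP2} constructed them on rational surfaces, and Bakhtary \cite{Bak} has shown that a blow-up has one whenever the ambient variety and the centre do. The summands of these bundles need not be exceptional, so they do not yield Conjecture \ref{conj}. The same issue is left open for cragged fans in \cite{SS}.

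\begin{definition}\label{def:tower}
A \emph{tower} is a toric variety obtained from a smooth complete toric variety with cragged fan (for instance a point, or $\bP^n$) by finitely many steps of the following two kinds, in any order: blowing up an orbit closure, and projectivizing a direct sum of line bundles.
\end{definition}

\begin{theorem}\label{thm:toric}
Let $\bSi=(N,\Sigma,\beta)$ be a complete stacky fan.
\begin{enumerate}
\item If $\bSi$ is cragged, then $\cX_\bSi$ has a full strong exceptional collection of line bundles.
\item If $X_\Sigma$ is a tower, then $X_\Sigma$ has a full strong exceptional collection of vector bundles. Moreover $\cX_\bSi$ has a full strong exceptional collection of sheaves, for every choice of $\beta$.
\item For arbitrary $\bSi$ there is an integer $d\geq 1$ such that, for every positive multiple $m$ of $d$, the orbifold of $(N,\Sigma,m\beta)$ has a full strong exceptional collection.
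\end{enumerate}
\end{theorem}

Part (1) supplies the exceptional collections missing from \cite{SS}. It follows quickly from a criterion of Bondal \cite{Bo2} and a generation theorem of Hanlon, Hicks and Lazarev \cite{HHL}. The main new case is (2), which places no restriction on the dimension, on the Picard number or on the positivity of the canonical class. It covers Efimov's Fano varieties, which have no full exceptional collection of line bundles (Example \ref{ex:efimov}). Part (3) has no hypothesis on the fan. The orbifold in it is the quotient of $\cX_\bSi$ by the $m$-torsion of the torus, so (3) says that Conjecture \ref{conj} always holds equivariantly for a suitable \emph{finite} subgroup of the torus.

\subsection{Mutations and blow-ups}
Orlov's formula \cite{Or} produces exceptional collections on blow-ups, but two members are often joined by both a $\Hom$ and an $\Ext^1$. No shift makes such a collection strong. We show that a sequence of mutations does.

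\begin{definition}\label{def:grounded}
An exceptional collection $(E_0,\dots,E_s)$ of coherent sheaves on a smooth projective variety $X$ is \emph{grounded} if:
\begin{enumerate}
\item[(a)] $E_0=\cO_X$, and each $E_i$ is globally generated and has no higher cohomology;
\item[(b)] $\Ext^q(E_i,E_j)=0$ for $q\geq 2$ and all $i,j$;
\item[(c)] each $E_i$ has homological dimension at most one, and $E_i$ is locally free for $i\leq 2$.
\end{enumerate}
We call $X$ grounded if it has a full grounded collection.
\end{definition}

\begin{theorem}\label{thm:mutation}
Every grounded collection can be transformed by mutations into a strong exceptional collection of vector bundles.
\end{theorem}

\begin{theorem}\label{thm:blowup}
Let $Y$ be a smooth projective variety with a full strong exceptional collection of globally generated vector bundles beginning with $\cO_Y$. Let $X$ be obtained from $Y$ by a finite sequence of projective bundles and blow-ups along smooth centres. Assume that each centre has a full exceptional collection of vector bundles between which $\Ext^q$ vanishes for $q\geq2$. Then $X$ has a full strong exceptional collection of vector bundles.
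\end{theorem}

Condition (b) comes from \cite{HP2}, where $\Ext^1$ is removed by universal extensions, at the cost of exceptionality. In \cite{Bak} the sheaves on an exceptional divisor are replaced by syzygy bundles, while the bundles already constructed are kept. We also take syzygies, but with respect to a single bundle, and at every step we mutate the bundles already constructed. The point is to find a nondegeneracy condition that keeps the collection strong and survives the step. It is given in Definition \ref{def:staged}.

We do not prove Conjecture \ref{conj} in general. A toric flip contributes sheaves supported in codimension at least two. These can have $\Ext^2$ between them, and Theorem \ref{thm:mutation} then does not apply. In particular we do not cover all varieties of Picard number three, and we cannot take $d=1$ in Theorem \ref{thm:toric}(3).

\section{Conventions and background}
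The ground field is $\bC$, and varieties are irreducible.

\subsection{Categories}
Our varieties and stacks $X$ are smooth, except for coarse moduli spaces, so $\Perf(X)$ is the bounded derived category of coherent sheaves. A sequence $(E_0,\dots,E_s)$ is an \emph{exceptional collection} if $\RHom(E_i,E_i)=\bC$ and $\RHom(E_j,E_i)=0$ for $j>i$. It is \emph{strong} if every $\RHom(E_i,E_j)$ is concentrated in degree zero, and \emph{full} if it generates $\Perf(X)$. Fullness is equivalent to the vanishing of the right orthogonal. We use mutations in the following form.

\begin{lemma}[\cite{Bo1}]\label{lem:mut}
The following operations send an exceptional collection to an exceptional collection generating the same subcategory.
\begin{enumerate}
\item Replace a segment $(E,F_1,\dots,F_k)$ by $(F_1',\dots,F_k',E)$, where $F_i'$ is the fibre of the evaluation $\RHom(E,F_i)\otimes E\to F_i$. The map from $F_i'$ to $\RHom(E,F_i)\otimes E$ induces an isomorphism $\RHom(F_i',E)\cong\RHom(E,F_i)^*$.
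\item Replace a segment $(F_1,\dots,F_k,E)$ by $(E,F_1',\dots,F_k')$, where $F_i'$ is the cone of the coevaluation $F_i\to\RHom(F_i,E)^*\otimes E$. The map from $\RHom(F_i,E)^*\otimes E$ to $F_i'$ induces an isomorphism $\RHom(E,F_i')\cong\RHom(F_i,E)^*$.
\end{enumerate}
In both cases $\RHom(F_i,F_j)\cong\RHom(F_i',F_j')$, by functoriality.
\end{lemma}

\subsection{Coherent sheaves}
A sheaf has homological dimension at most one if it is the cokernel of an injective map of locally free sheaves. The kernel of any surjection from a vector bundle onto such a sheaf is locally free. We write $\bC_x$ for the skyscraper sheaf at a closed point $x$.

\begin{definition}
Let $A,B$ be coherent sheaves on a projective variety. We say that $A$ \emph{spans} $B$ if for every $x$ and every nonzero $\ell\colon B\to\bC_x$ the subspace
\[
\ell\circ\Hom(A,B)\subset\Hom(A,\bC_x)
\]
is nonzero. We say that $A$ spans $B$ \emph{twice} if this subspace always has dimension at least two.
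\end{definition}

Thus $A$ spans $B$ exactly when $\Hom(A,B)\otimes A\to B$ is surjective.

\begin{lemma}\label{lem:span}
Suppose that $A$ spans $B\neq0$ twice. Put $H=\Hom(A,B)$ and $A'=\ker(H\otimes A\to B)$.
\begin{enumerate}
\item If $B$ spans $C$, then $A$ spans $C$ twice.
\item We have $\dim H\geq2$, and every nonzero $\phi\in H^*$ induces a surjection $A'\to A$. In particular $A'$ spans $A$ twice.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given a nonzero $\ell\colon C\to\bC_x$, choose $g\colon B\to C$ with $\ell g\neq0$ and apply the hypothesis to $\ell g$.

(2) The bound on $\dim H$ is clear. If $\ker\phi\otimes A\to B$ were not surjective, some nonzero $\ell\colon B\to\bC_x$ would kill its image, and $\ell\circ H$ would have dimension at most one. Hence $A'+\ker\phi\otimes A=H\otimes A$, which says that $\phi\otimes1$ maps $A'$ onto $A$. It follows that for any nonzero $\ell\colon A\to\bC_x$ the map $\phi\mapsto\ell\circ(\phi\otimes 1)|_{A'}$ is injective on $H^*$.
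\end{proof}

For a proper morphism $f\colon X\to Y$, write $\sExt^q_f(P,Q)$ for the cohomology sheaves of $Rf_*R\sHom(P,Q)$. If $Y$ is projective and $L$ is ample on $Y$, Serre vanishing gives
\begin{equation}\label{eq:serre}
\Ext^q(P,Q\otimes f^*L^t)\cong H^0\bigl(Y,\sExt^q_f(P,Q)\otimes L^t\bigr)\qquad\text{for } t\gg0.
\end{equation}

\section{Toric orbifolds and stacky fans}
We follow \cite{BCS} and \cite{SS}. A complete stacky fan $\bSi=(N,\Sigma,\beta)$ consists of a lattice $N$ of rank $n$, a complete simplicial fan $\Sigma$ in $N_\bR$, and a nonzero lattice vector $b_i=\beta(e_i)$ on each ray. We put $M=\Hom(N,\bZ)$. The associated orbifold $\cX_\bSi$ has coarse space $X_\Sigma$ and boundary divisors $\cD_1,\dots,\cD_r$.

If $\Sigma$ is smooth and $b_i$ is $m_i$ times a primitive vector, then over the affine chart of a maximal cone $\sigma$ the map $\cX_\bSi\to X_\Sigma$ is
\begin{equation}\label{eq:chart}
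\prod_{b_i\in\sigma}[\mathbb A^1/\mu_{m_i}]\longrightarrow\mathbb A^n,\qquad x_i=t_i^{m_i}.
\end{equation}
When all $m_i$ equal $1$ the orbifold is the variety $X_\Sigma$.

We need three published results. For $J\subset\{1,\dots,r\}$, let $\Sigma_J$ be the simplicial complex of those subsets of $J$ that index the rays of a cone.

\begin{proposition}[\cite{BH}; see also {\cite[\S4]{Ef}}]\label{prop:cohomology}
For integers $c_i$ we have
\[
H^q\Bigl(\cX_\bSi,\cO\bigl(\textstyle\sum c_i\cD_i\bigr)\Bigr)\cong\displaystyle\bigoplus_{\chi\in M}\tilde H^{q-1}(\Sigma_{J(\chi)},\bC),
\]
where $J(\chi)=\{i: c_i+\langle\chi,b_i\rangle<0\}$.
\end{proposition}

For $x\in M_\bR$ put $L_x=\cO\bigl(\sum\lceil\langle x,b_i\rangle\rceil\cD_i\bigr)$. Up to isomorphism $L_x$ depends only on $x$ modulo $M$, so there are finitely many such bundles. Their duals form the Bondal--Thomsen collection.

\begin{theorem}[\cite{HHL}]\label{thm:HHL}
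The line bundles $L_x$ generate $\Perf(\cX_\bSi)$.
\end{theorem}

Let $\psi_\bSi\colon N_\bR\to\bR$ be the function that is linear on each cone and equals $1$ on each $b_i$. Two stacky fans in $N$ have the same function exactly when the corresponding toric pairs are $K$-equivalent.

\begin{theorem}[{\cite[Theorem 1]{Ka2}}]\label{thm:kawamata}
Suppose that $X_\Sigma\dashrightarrow X_{\Sigma'}$ is a toric divisorial contraction, or the flip of a small toric extremal contraction. If $\psi_\bSi=\psi_{\bSi'}$, then $\Perf(\cX_\bSi)\cong\Perf(\cX_{\bSi'})$.
\end{theorem}

\section{Removing extensions by mutation}
This section proves Theorem \ref{thm:mutation}. Fix a smooth projective variety $X$. We work through a collection from left to right, and use a bar to separate the finished part from the rest.

\begin{definition}\label{def:staged}
An exceptional collection of sheaves
\[
(K,G_1,\dots,G_u\mid Q_1,\dots,Q_v),\qquad u,v\geq0,
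\]
is \emph{staged} if the following conditions hold.
\begin{enumerate}
\item[(S1)] The sheaves $K,G_1,\dots,G_u$ are vector bundles, and they have no higher $\Ext$ groups to any member of the collection.
\item[(S2)] Each $Q_j$ has homological dimension at most one, and we have $\Ext^q(Q_i,Q_j)=0$ for $q\geq2$.
\item[(S3)] $K$ spans every $G_i$, and it spans every $Q_j$ twice.
\item[(S4)] For all $i,j$ and every nonzero $f\colon K\to G_i$, the subspace $\Hom(G_i,Q_j)\circ f$ of $\Hom(K,Q_j)$ has dimension at least two.
\end{enumerate}
\end{definition}

A staged collection with $v=0$ is a strong exceptional collection of vector bundles.

\begin{proposition}\label{prop:step}
A staged collection with $v\geq1$ can be mutated into a staged collection of the form
\begin{equation}\label{eq:new}
(K',G_1',\dots,G_u',K\mid Q_2,\dots,Q_v).
\end{equation}
\end{proposition}
\begin{proof}
Write $Q=Q_1$ and
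\[
H=\Hom(K,Q),\qquad V_i=\Hom(K,G_i),\qquad U_i=\Hom(G_i,Q).
\]
By (S1) these spaces are also the corresponding complexes $\RHom$. By (S3) there are exact sequences
\begin{gather}
0\to K'\to H\otimes K\to Q\to0,\label{eq:K}\\
0\to F_i\to V_i\otimes K\to G_i\to0.\notag
\end{gather}
Here $K'$ is locally free by (S2), and $F_i$ is a subbundle of $V_i\otimes K$. By Lemma \ref{lem:mut}(1) the collection $(F_1,\dots,F_u,K',K,Q_2,\dots,Q_v)$ is exceptional, and $\RHom(F_i,K')=U_i$. Let $G_i'$ be the cone of the coevaluation $F_i\to U_i^*\otimes K'$. By Lemma \ref{lem:mut}(2) the collection \eqref{eq:new} is exceptional, and
\begin{equation}\label{eq:homs}
\begin{gathered}
\RHom(K',K)=H^*,\qquad \RHom(K',G_i')=U_i^*,\\
\RHom(G_i',G_j')=\RHom(G_i,G_j).
\end{gathered}
\end{equation}
Condition (S2) is inherited. To check the others we fix $i$ and drop it from the notation.

\emph{Step 1: $G'$ is a vector bundle.} Composition defines a linear map
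\[
\mu\colon V\to U^*\otimes H=\Hom(U,H),\qquad \mu(f)(g)=gf.
\]
By (S4), $\mu(f)$ has rank at least two whenever $f\neq0$. So $\mu$ is injective, and its image contains no tensor of rank one. The coevaluation $F\to U^*\otimes K'$ is the restriction of
\[
\mu\otimes1\colon V\otimes K\to U^*\otimes H\otimes K.
\]
The composite $F\to U^*\otimes K'\to U^*\otimes H\otimes K$ is therefore injective on every fibre. The same is then true of its first factor, so $G'=(U^*\otimes K')/F$ is a vector bundle.

\emph{Step 2: condition (S1).} Let $W$ be the cokernel of $\mu$. A complement to $\mu(V)$ identifies $(U^*\otimes H\otimes K)/F$ with $G\oplus(W\otimes K)$. Tensoring \eqref{eq:K} with $U^*$ and dividing by $F$, we obtain
\begin{equation}\label{eq:G}
0\to G'\to G\oplus(W\otimes K)\to U^*\otimes Q\to0.
\end{equation}
Since $\RHom(G,K)=\RHom(Q,K)=0$, this gives $\RHom(G',K)=W^*$. For $j\geq2$ and $q\geq1$ the groups $\Ext^q(K,Q_j)$, $\Ext^q(G,Q_j)$ and $\Ext^{q+1}(Q,Q_j)$ vanish. Hence \eqref{eq:K} and \eqref{eq:G} give
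\[
\Ext^q(K',Q_j)=\Ext^q(G',Q_j)=0.
\]
Together with \eqref{eq:homs} this proves (S1).

\emph{Step 3: condition (S3).} By construction $K'$ spans $G'$. Since $K$ spans $Q$ twice and $\Hom(K',K)=H^*$, Lemma \ref{lem:span}(2) shows that
\begin{equation}\label{eq:onto}
\text{every nonzero map }K'\to K\text{ is surjective,}
\end{equation}
and that $K'$ spans $K$ twice. By Lemma \ref{lem:span}(1) it spans each $Q_j$ twice.

\emph{Step 4: condition (S4).} Let $j\geq 2$. If $f\colon K'\to K$ is nonzero, composition with $f$ is injective on $\Hom(K,Q_j)$ by \eqref{eq:onto}. This space has dimension at least two, because $K$ spans $Q_j$ twice. So (S4) holds for the member $K$.

Now let $f\colon K'\to G'$ be nonzero, and let $\xi\in U^*$ be the corresponding element under \eqref{eq:homs}. The composite of $f$ with the map $G'\to W\otimes K$ of \eqref{eq:G} is the restriction to $K'$ of $\theta\otimes1$, where
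\[
\theta\colon H\to W,\qquad h\mapsto \xi\otimes h \bmod \mu(V).
\]
As $\mu(V)$ contains no tensor of rank one, $\theta$ is injective. Hence there is a map $p\colon G'\to K$ with $pf\neq0$. The space $\Hom(G',Q_j)\circ f$ contains $\Hom(K,Q_j)\circ pf$, which has dimension at least two by the previous paragraph.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:mutation}]
If $s\leq1$ the collection is already a strong collection of bundles, so let $s\geq2$. By Proposition \ref{prop:step} and induction on $v$, it suffices to mutate it into a staged collection.

Let $K$ be the kernel of $H^0(E_1)\otimes\cO\to E_1$. Then $(K,\cO,E_2,\dots,E_s)$ is exceptional, and $\RHom(K,\cO)=H^0(E_1)^*$. Conditions (a) and (b) give $\Ext^q(K,E_j)=0$ for $q\geq1$ and $j\geq2$. Since $E_1$ is locally free, $K$ is a nonzero subbundle of a trivial bundle. So $K^\vee$ is globally generated.

Suppose first that $K$ has rank at least two. Then $K$ spans $\cO$ twice, and hence spans every $E_j$ twice. Thus $(K\mid\cO,E_2,\dots,E_s)$ is staged, condition (S4) being empty.

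Suppose now that $K=L^{-1}$ is a line bundle. Then $L$ is globally generated, and it is nontrivial because $\RHom(\cO,K)=0$. As $E_2$ is a globally generated bundle, the coevaluation gives an exact sequence of globally generated bundles
\[
0\to\cO\to H^0(E_2)^*\otimes E_2\to R\to0.
\]
The collection $(K,E_2,R,E_3,\dots,E_s)$ is exceptional. The sequence shows that $\Ext^q(K,R)=\Ext^q(E_2,R)=0$ for $q\geq1$, and that $\Ext^q(R,E_j)=0$ for $q\geq2$ and $j\geq 3$. Therefore
\[
(\cO,\ E_2\otimes L,\ R\otimes L,\ E_3\otimes L,\ \dots,\ E_s\otimes L)
\]
is again grounded. We claim that it falls under the first case.

Since $E_2$ is globally generated and not trivial, $h^0(E_2)>\operatorname{rk}E_2$. A nonzero section of $L$ embeds $H^0(E_2)$ into $H^0(E_2\otimes L)$ as a space of sections vanishing on a nonempty divisor. This subspace is proper, because $E_2\otimes L$ is globally generated. So $h^0(E_2\otimes L)\geq\operatorname{rk}E_2+2$, which is the claim. Mutations commute with tensoring by $L$, and the proof is complete.
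\end{proof}

\begin{remark}
The ranks grow very fast. Applied to $(\cO,\cO(1),\cO(2))$ on $\bP^2$, the procedure returns bundles of ranks $194$, $2897$ and $5$, a Markov triple.
\end{remark}

\section{Blow-ups and projective bundles}
We now show that both operations in Theorem \ref{thm:blowup} preserve grounded varieties. In each case we twist successive components of Orlov's decomposition by increasingly ample line bundles. For projective bundles this device is used in \cite{CM}.

\begin{proposition}\label{prop:bundle}
Let $p\colon X\to Y$ be the projectivization of a vector bundle of rank $e$. If $Y$ is grounded, so is $X$.
\end{proposition}
\begin{proof}
By \cite{Or} the functors $p^*(-)\otimes\cO(k)$, for $0\leq k<e$, are fully faithful, and their images form a semiorthogonal decomposition. Let $(E_i)$ be a full grounded collection on $Y$, and let $L$ be ample on $Y$. For any integers $t_0=0,t_1,\dots,t_{e-1}$ the sheaves
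\[
p^*(E_i\otimes L^{t_k})\otimes\cO(k),
\]
ordered first by $k$ and then by $i$, form a full exceptional collection. It satisfies (c): either its first three members are pulled back from $Y$, or all the $E_i$ are locally free.

For $l\leq k$ the complex $Rp_*\cO(k-l)$ is a vector bundle in degree zero. So
\[
\sExt^q_p\bigl(p^*E_i(l),p^*E_j(k)\bigr)=\sExt^q(E_i,E_j)\otimes p_*\cO(k-l).
\]
This vanishes for $q\geq2$, and for $q\geq1$ if $i=0$. Choose $t_1,t_2,\dots$ successively, each sufficiently large. Then \eqref{eq:serre} gives (b) and the vanishing in (a). Global generation follows from Serre's theorem and the surjection $p^*p_*\cO(k)\to\cO(k)$.
\end{proof}

\begin{proposition}\label{prop:blowup}
Let $f\colon X\to Y$ be the blow-up of a grounded variety along a smooth subvariety $Z$ of codimension $c\geq2$. Suppose that $Z$ has a full exceptional collection of vector bundles $(A_j)$ with $\Ext^q(A_i,A_j)=0$ for $q\geq2$. Then $X$ is grounded.
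\end{proposition}
\begin{proof}
Let $\iota\colon E\to X$ be the exceptional divisor and $p\colon E\to Z$ the projection, and put $\cO_E(1)=\cO(-E)|_E$. By \cite{Or} the functors $Lf^*$ and $\Phi_k=\iota_*(p^*(-)\otimes\cO_E(k))$ are fully faithful, and
\[
\Perf(X)=\bigl\langle Lf^*\Perf(Y),\ \Phi_0\Perf(Z),\ \dots,\ \Phi_{c-2}\Perf(Z)\bigr\rangle.
\]
(In \cite{Or} the components $\Phi_{1-c},\dots,\Phi_{-1}$ stand on the left. The inverse Serre functor moves them to the right.)

Let $(E_i)$ be a full grounded collection on $Y$. An injective map of locally free sheaves on $Y$ remains generically injective on $X$, and hence injective. So $Lf^*E_i=f^*E_i$ is a globally generated sheaf of homological dimension at most one. There are at least three $E_i$, because $\cO_Y$, a hyperplane section and a point have independent Hilbert polynomials.

Let $L$ be ample on $Y$. After the $f^*E_i$ we place, for $k=0,\dots,c-2$ in turn, the sheaves
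\[
\Phi_k(A_j\otimes L^{t_k}|_Z)=\Phi_k(A_j)\otimes f^*L^{t_k}.
\]
They are vector bundles on a Cartier divisor. So we obtain a full exceptional collection satisfying (c), and (b) holds within each component.

Let $P$ be a member of a component preceding that of $\Phi_k$. Locally on $Y$, the sheaf $P$ has a two-term resolution by sums of line bundles $\cO(-lE)$ with $l\leq k$. Indeed, trivial bundles suffice for $f^*E_i$, while $\cO_E(l)$ with $l<k$ is resolved by $\cO(-(l+1)E)\to\cO(-lE)$. Also, locally on $Y$, $\Phi_k(A_j)$ is a sum of copies of $\cO_E(k)$. For $l\leq k$ the complex
\[
Rf_*\sHom(\cO(-lE),\cO_E(k))=Rp_*\cO_E(k-l)
\]
is concentrated in degree zero. Hence $\sExt^q_f(P,\Phi_k(A_j))$ vanishes for $q\geq2$, and for $q\geq1$ if $P=\cO_X$. Choosing $t_0,t_1,\dots$ successively and sufficiently large, we get (a) and (b) as in Proposition \ref{prop:bundle}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:blowup}]
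The given collection on $Y$ is grounded. By Propositions \ref{prop:bundle} and \ref{prop:blowup}, $X$ is grounded. Now apply Theorem \ref{thm:mutation}.
\end{proof}

\section{Cragged stacky fans and towers}

\begin{definition}[\cite{SS}]
A complete stacky fan is \emph{cragged} if it has the following two properties.
\begin{itemize}
\item Exhaustiveness: the convex cone generated by any set of cones of $\Sigma$ is a union of cones of $\Sigma$.
\item Unimodularity: if $b_j$ lies in the cone generated by linearly independent vectors $b_{i_1},\dots,b_{i_l}$, then it is an integral combination of them.
\end{itemize}
\end{definition}

Consider two maximal cones meeting along a wall. The $n+1$ vectors $b_i$ on their rays satisfy a relation $\sum\lambda_ib_i=0$, unique up to a scalar. We normalize it so that the two vectors off the wall have positive coefficients. Following \cite{Bo2}, we say that $\bSi$ satisfies \emph{Bondal's condition} if for every wall one of the following holds: all $\lambda_i$ are nonnegative, or the relation can be rewritten as $b_j=\sum_{i\neq j}n_ib_i$, where $\lambda_j<0$ and the $n_i$ are nonnegative integers.

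\begin{lemma}\label{lem:cragged}
A cragged stacky fan satisfies Bondal's condition.
\end{lemma}
\begin{proof}
For a given wall, let $C^+$ and $C^-$ be the sets of vectors with positive and negative coefficient, and assume that $C^-\neq\varnothing$. By uniqueness of the relation, $C^+$ is linearly independent. The set $C^-$ lies in the wall, so it generates a cone $\tau\in\Sigma$. The relation exhibits a point in the relative interior of $\tau$ that lies in the cone generated by $C^+$. By exhaustiveness this cone contains all of $\tau$. By unimodularity any $b_j\in C^-$ is then a nonnegative integral combination of $C^+$. By uniqueness again, this is the wall relation.
\end{proof}

The next result is Bondal's criterion \cite{Bo2}, extended to orbifolds.

\begin{proposition}\label{prop:bondal}
If $\bSi$ satisfies Bondal's condition, the distinct bundles $L_x$ can be ordered into a full strong exceptional collection. If moreover $\cX_\bSi$ is a variety, then it is projective and this collection is grounded.
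\end{proposition}
\begin{proof}
Let $\varphi_x$ be the function, linear on each cone, with $\varphi_x(b_i)=\lceil\langle x,b_i\rangle\rceil$. It is convex provided that $\sum\lambda_i\varphi_x(b_i)\geq0$ for every wall. If all $\lambda_i$ are nonnegative, this sum is at least $\sum\lambda_i\langle x,b_i\rangle=0$. Otherwise the inequality reads
\[
\Bigl\lceil\sum n_i\langle x,b_i\rangle\Bigr\rceil\leq\sum n_i\lceil\langle x,b_i\rangle\rceil,
\]
which holds because the $n_i$ are nonnegative integers. So $\varphi_x$ is convex.

By Proposition \ref{prop:cohomology}, $\Ext^q(L_y,L_x)$ is the sum over $\chi\in M$ of the groups $\tilde H^{q-1}(\Sigma_J,\bC)$, where
\[
J=\{i:g(b_i)>0\},\qquad g=\langle y-\chi,-\rangle-\varphi_x.
\]
The function $g$ is concave, so the set $\{g>0\}$ is convex. In each cone, scale down to zero the coefficients of the $b_i$ with $i\notin J$. This does not decrease $g$, and it retracts $\{g>0\}$ onto the punctured cone over $\Sigma_J$. Hence $\Sigma_J$ is empty or contractible, and $\Ext^q(L_y,L_x)=0$ for $q>0$.

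The existence of a nonzero map is a partial order on isomorphism classes of line bundles. Any linear extension of it makes the $L_x$ a strong exceptional collection, which is full by Theorem \ref{thm:HHL}.

Now let $\cX_\bSi$ be a variety. The wall relations can be scaled to be integral, with coefficient $1$ on the two vectors off the wall. Bondal's condition then gives $\sum\lambda_i\geq1$, so the anticanonical bundle is ample. Convexity of $\varphi_x$ means that $L_x$ is globally generated. In particular $L_0=\cO$ comes first, and the collection is grounded.
\end{proof}

Lemma \ref{lem:cragged} and Proposition \ref{prop:bondal} prove Theorem \ref{thm:toric}(1).

\begin{theorem}\label{thm:tower}
Every orbit closure in a tower, including the tower itself, is grounded. Hence it has a full strong exceptional collection of vector bundles.
\end{theorem}
\begin{proof}
The second claim follows from the first by Theorem \ref{thm:mutation}. We prove the first by induction on the number of steps in Definition \ref{def:tower}.

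Suppose that the fan is smooth and cragged, and consider the orbit closure of a cone $\tau$. Its wall relations are obtained from those of the walls containing $\tau$ by deleting the terms with $b_i\in\tau$. This preserves Bondal's condition, so Proposition \ref{prop:bondal} applies.

Let $X$ be the projectivization of a sum of line bundles on a tower $Y$. Each orbit closure of $X$ is the projectivization of a partial sum over an orbit closure of $Y$. It is grounded by Proposition \ref{prop:bundle}.

Finally let $X$ be the blow-up of a tower $Y$ along an orbit closure $Z$. The normal bundle of $Z$ is a sum of line bundles, so orbit closures inside the exceptional divisor are handled as in the previous paragraph. Any other orbit closure is the blow-up of an orbit closure $V\subset Y$ along $V\cap Z$. If $V\cap Z$ is empty or a divisor in $V$, this blow-up is $V$ itself. Otherwise $V\cap Z$ is an orbit closure of $Y$. By induction and Theorem \ref{thm:mutation} it has a full strong exceptional collection of vector bundles, so Proposition \ref{prop:blowup} applies.
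\end{proof}

\begin{example}\label{ex:efimov}
The Fano varieties $Y_{n,k,a}$ of \cite[\S6]{Ef} are towers. Their ray generators are divided into five sets $X_i$, $i\in\bZ/5$, and the primitive collections are the unions $X_i\cup X_{i+1}$. The set $X_4$ consists of a single vector $w$. The second coordinates of the Gale dual vectors listed there give the relation $w=\sum_{v\in X_1\cup X_2}v$. So the fan is the star subdivision, at the cone generated by $X_1\cup X_2$, of a smooth complete fan with primitive collections $X_0\cup X_1$ and $X_2\cup X_3$. By \cite{Kl} the latter defines the projectivization of a sum of line bundles on a projective space.

Thus every $Y_{n,k,a}$ has a full strong exceptional collection of vector bundles. By \cite{Ef}, $Y_{16,k,1}$ has no full exceptional collection of line bundles when $k\geq386$.
\end{example}

\section{Changing the stacky structure}
It remains to pass from varieties to orbifolds. The next proof uses a variant of the semiorthogonal decompositions of root stacks in \cite{IU} and \cite{BLS}. We thicken the strata, so that no local extensions occur.

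\begin{proposition}\label{prop:root}
Let $X=X_\Sigma$ be a smooth projective toric variety. Suppose that every orbit closure in $X$, including $X$, has a full strong exceptional collection of vector bundles. Then for every $\beta$ the orbifold $\cX=\cX_\bSi$ has a full strong exceptional collection of sheaves.
\end{proposition}
\begin{proof}
Let $\pi\colon\cX\to X$ be the coarse moduli map, with $m_i$ as in \eqref{eq:chart}. Consider the integer tuples $a=(a_1,\dots,a_r)$ with $0\leq a_i<m_i$ whose support $I(a)$ indexes a cone. Let $V_a\subset X$ be the orbit closure of that cone, and put
\[
\cZ_a=\bigcap_{i\in I(a)}(m_i-a_i)\cD_i\subset\cX,
\]
so that $\cZ_0=\cX$. By \eqref{eq:chart}, $\pi$ restricts to a flat map $\cZ_a\to V_a$. For a sheaf $A$ on $V_a$, let $P_a(A)$ be its pullback to $\cZ_a$, regarded as a sheaf on $\cX$. We claim that for vector bundles $A$ on $V_a$ and $A'$ on $V_{a'}$,
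\begin{equation}\label{eq:root}
R\pi_*R\sHom\bigl(P_a(A),P_{a'}(A')\bigr)=
\begin{cases}
A^\vee|_{V_{a'}}\otimes A'&\text{if }a\leq a',\\
0&\text{otherwise,}
\end{cases}
\end{equation}
where tuples are compared coordinatewise.

If $a\leq a'$ then $\cZ_{a'}\subset\cZ_a$, which gives a natural map from the right side to the left. So the claim is local on $X$, and by the K\"unneth formula it reduces to one variable. Let $S=\bC[t]$, graded by $\bZ/m$, and put $S_0=S$ and $S_a=S/(t^{m-a})$ for $0<a<m$. The invariant part of $\RHom_S(S_0,S_{a'})$ is $\bC[t^m]$ if $a'=0$, and $\bC$ otherwise. For $a>0$ the invariant part of $\RHom_S(S_a,S_{a'})$ is the two-term complex given by multiplication by $t^{m-a}$, from the degree $0$ part of $S_{a'}$ to its degree $m-a$ part. This map is bijective if $a'<a$, and it is $\bC\to0$ if $a'\geq a$. This proves \eqref{eq:root}.

Order the tuples by a linear extension of $\leq$, and let $L$ be ample on $X$. For each $a$ in turn, take a full strong exceptional collection of vector bundles on $V_a$, twist it by a sufficiently high power of $L$, and apply $P_a$. By \eqref{eq:root} and Serre vanishing the result is a strong exceptional collection on $\cX$.

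Let $F$ be right orthogonal to this collection. Since $P_a$ is exact, $F$ is right orthogonal to $\cO_{\cZ_a}\otimes\pi^*L^k$ for all $a$ and $k$. Hence $R\pi_*R\sHom(\cO_{\cZ_a},F)=0$. The Koszul resolution of $\cO_{\cZ_a}$ and induction on the size of $I(a)$ now give
\[
R\pi_*\Bigl(F\otimes\cO\bigl(\textstyle\sum_{i\in I(a)}(m_i-a_i)\cD_i\bigr)\Bigr)=0
\]
for all $a$. On a chart \eqref{eq:chart} these complexes include all the isotypic components of $F$. So $F=0$, and the collection is full.
\end{proof}

Theorem \ref{thm:tower} and Proposition \ref{prop:root} prove Theorem \ref{thm:toric}(2). The last part is a special case of the following statement.

\begin{theorem}\label{thm:crepant}
Let $\bSi$ be a complete stacky fan. Suppose that $\Sigma$ is refined by the fan $\tilde\Sigma$ of a tower, and that every ray of $\tilde\Sigma$ meets the hypersurface $\{\psi_\bSi=1\}$ in a lattice point. Then $\cX_\bSi$ has a full strong exceptional collection.
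\end{theorem}
\begin{proof}
Let $\Sigma'$ be any simplicial refinement of $\Sigma$ whose rays are among those of $\tilde\Sigma$. The lattice points in the statement make it a stacky fan $\bSi'$ with $\psi_{\bSi'}=\psi_\bSi$.

The morphism $X_{\tilde\Sigma}\to X_\Sigma$ is projective, because its source is. Let $E$ be the sum of its exceptional divisors, and run the toric $E$-minimal model program over $X_\Sigma$, which exists and terminates by \cite{FS}. At the end the transform of $E$ is effective, exceptional and relatively nef, so it is zero by the negativity lemma. The final fan therefore refines the simplicial fan $\Sigma$ without adding rays, and so it equals $\Sigma$.

Every step is a divisorial contraction or a flip between fans of the kind considered in the first paragraph. By Theorem \ref{thm:kawamata} we get $\Perf(\cX_\bSi)\cong\Perf(\cX_{\tilde\bSi})$. The latter category has a full strong exceptional collection by Theorem \ref{thm:toric}(2).
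\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:toric}(3)]
A basis of $N$ determines a fan of $\bP^n$. By a theorem of De Concini and Procesi \cite{DP}, a smooth complete fan can be made to refine any other complete rational fan by finitely many blow-ups along orbit closures of codimension two. So $\Sigma$ is refined by the fan $\tilde\Sigma$ of a tower.

For each primitive ray generator $v$ of $\tilde\Sigma$, the number $\psi_\bSi(v)$ is positive and rational. Choose $d$ so that all the numbers $d/\psi_\bSi(v)$ are integers. The function attached to $(N,\Sigma,m\beta)$ is $\psi_\bSi/m$, and on the ray of $v$ it takes the value $1$ at $mv/\psi_\bSi(v)$. This is a lattice point when $d$ divides $m$, so Theorem \ref{thm:crepant} applies.
\end{proof}

\end{document}
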